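\documentclass{amsart}
\usepackage{latexsym, amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EA}{\mathsf{EA}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Prv}{\mathsf{Pr}}
\newcommand{\True}{\mathsf{True}}
\newcommand{\Taut}{\mathsf{Taut}}
\newcommand{\Time}{\mathsf{Time}}
\newcommand{\Room}{\mathsf{Room}}

\title{On the divisibility of the consistency operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study recursive order-preserving operations on consistency strength. We prove that, over any recursively enumerable extension of $\EA$, the lattice of $\Pi^0_n$ sentences has a recursive density function that is monotonic in both coordinates. This answers a question of Shavrukov and Visser. More generally, every non-trivial interval of monotonic operators on consistency strength contains every countable partial order, whichever notion of ``almost everywhere'' is used to compare operators. We then prove that the consistency operator of any recursively enumerable extension of $I\Sigma_1$ has iterates of all positive rational orders. That is, there are provability predicates $\Prv^q$, satisfying L\"ob's conditions, such that $\Prv^1$ is ordinary provability and $\Prv^q\Prv^r$ is $\Prv^{q+r}$.
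\end{abstract}

\maketitle

\section{Introduction}

The theories that logicians actually use appear to be well-ordered by consistency strength, although theories in general are not; see \cite{walsh-survey} for a survey. Montalb\'an and Walsh \cite{MW} proposed an explanation modelled on Martin's Conjecture for the Turing degrees. A natural way of strengthening a theory ought to relativize to a recursive operation that respects implication, and such operations may be so scarce that only the iterates of the consistency operator remain. They proved that no such operation lies strictly between $\varphi$ and $\varphi\wedge\Con(\varphi)$ at every consistent $\varphi$. They also proved that such an operation, if it has $\Pi^0_1$ values and is bounded by an iterate of $\Con$, agrees with an iterate of $\Con$ at some non-trivial input. For operations of bounded quantifier complexity, Walsh improved the first result to a dichotomy on a cone \cite{walsh-note}, and he showed that this dichotomy does not extend to the second iterate \cite{walsh-evitable}.

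These results concern the ordering of all sentences by implication. The phenomenon to be explained concerns a different ordering, namely consistency strength. In this paper we study the operations that preserve consistency strength itself. The analogy with Martin's Conjecture predicts that they form a discrete hierarchy whose unit step is $\Con$. We show that their hierarchy has no steps anywhere, and that $\Con$ can be divided into any number of equal parts.

Throughout, $T$ is a consistent recursively enumerable extension of elementary arithmetic $\EA$, in the same language. We take $T$ to be given by an elementary set of axioms added to those of $\EA$. The formula $\Prv$ expresses provability in $T$, and $\Con(\varphi)$ is $\neg\Prv(\neg\varphi)$. We write $\varphi\vdash\psi$ for $T\vdash\varphi\rightarrow\psi$, and $[\varphi]$ for the class of sentences $T$-provably equivalent to $\varphi$. An implication is \emph{strict} if its converse is unprovable. A function $f$ on sentences is \emph{monotonic} if it is recursive and
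$$\varphi\vdash\psi \quad\textrm{implies}\quad f(\varphi)\vdash f(\psi).$$

By a \emph{theory} we mean an elementarily presented extension of $T$. For theories $U$ and $V$, put $U\leq_{\Con}V$ if $\Con(V)\vdash\Con(U)$. The Friedman--Goldfarb--Harrington theorem (see \cite{visser-faith}) says that from a $\Pi^0_1$ sentence $\pi$ one can compute a sentence $\rho$ with
\begin{equation}
\label{eq:fgh}\tag{FGH}
\EA\vdash\Con(\rho)\leftrightarrow\big(\pi\wedge\Con(\top)\big).
\end{equation}
So the degrees of consistency strength are, effectively, the classes of those $\Pi^0_1$ sentences that imply $\Con(\top)$. Our subject is therefore the monotonic functions on $\Pi^0_1$ sentences.

Shavrukov and Visser asked whether the $\Pi^0_1$ sentences over $\EA$ admit a recursive density function that is monotonic in both coordinates; the question is recorded in \cite[\S2]{MW}. The corresponding question for all sentences is answered negatively there. Our first theorem gives a positive answer, for every base theory and at every level of the arithmetical hierarchy.

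\begin{theorem}\label{density}
For every $n\geq1$ there is a binary function $g$ from $\Pi^0_n$ sentences to $\Pi^0_n$ sentences such that\\
(i) $g$ is recursive and monotonic in both coordinates, and\\
(ii) if $\varphi$ strictly implies $\psi$, then $g(\varphi,\psi)$ lies strictly between $\varphi$ and $\psi$.
\end{theorem}

Density functions that merely preserve provable \emph{equivalence} were known. Shavrukov and Visser \cite{SV} obtained them for these lattices. Andrews and Sorbi \cite{AS} obtained them for all effectively inseparable lattices, and showed that each single non-trivial interval in such a lattice contains every recursively enumerable preorder. Kurahashi and Visser \cite{KV} obtained density functions of this kind with additional conservativity properties.

We derive Theorem \ref{density} from a stronger result, which places a given partial order inside all intervals at once, monotonically in the endpoints.

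\begin{theorem}\label{universal}
Let $n\geq 1$ and let $(P,\leq_P)$ be a recursive partial order. There is a uniformly recursive family $(g_i)_{i\in P}$ of binary functions from $\Pi^0_n$ sentences to $\Pi^0_n$ sentences, each monotonic in both coordinates, such that for all $\varphi$ and $\psi$,\\
(i) $\varphi\wedge\psi\vdash g_i(\varphi,\psi)\vdash\varphi\vee\psi$, and $g_i(\varphi,\psi)\vdash g_j(\varphi,\psi)$ whenever $i\leq_Pj$;\\
(ii) if $[\varphi]\neq[\psi]$, then the first two implications in (i) are strict, and the third holds only when $i\leq_Pj$.
\end{theorem}

Martin's Conjecture compares functions only on a cone, so one might hope to recover a hierarchy by disregarding a small set of inputs. No choice of small sets achieves this. If $\mathcal F$ is a filter of sets of $\Pi^0_n$ sentences, write $f\leq_{\mathcal F}h$ when $\{\varphi: h(\varphi)\vdash f(\varphi)\}\in\mathcal F$.

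\begin{corollary}\label{filters}
Let $\mathcal F$ be any such filter, and let $f<_{\mathcal F}h$ be monotonic functions from $\Pi^0_n$ sentences to $\Pi^0_n$ sentences. Then every countable partial order embeds into the monotonic functions strictly between $f$ and $h$, ordered by $\leq_{\mathcal F}$.
\end{corollary}

The same holds for recursive operations on theories that preserve $\leq_{\Con}$ (Corollary \ref{theories}). Thus no such operation has an immediate successor, and no non-trivial interval of them is linear or well-founded, even modulo an ultrafilter.

Theorem \ref{density} also locates the exact boundary of the phenomenon discovered in \cite{MW}. The gap between the identity and $\Con$ is present only for functions that lower quantifier complexity.

\begin{theorem}\label{threshold}
Let $T$ be sound and let $m,n\geq1$. The following are equivalent.\\
(i) There is a monotonic $f$ from $\Pi^0_n$ sentences to $\Pi^0_m$ sentences such that $\varphi\wedge f(\varphi)$ lies strictly between $\varphi\wedge\Con(\varphi)$ and $\varphi$ for every true $\Pi^0_n$ sentence $\varphi$.\\
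(ii) $n\leq m$.
\end{theorem}

The implication from (i) to (ii) comes from counting quantifiers in Walsh's argument \cite{walsh-note}. The converse is what we add.

The functions of Theorem \ref{universal} are built with the recursion theorem. One could therefore suspect that $\Con$ is still an indivisible unit among operators that arise from notions of provability. Our main theorem shows that it is not. Its proof makes no use of the recursion theorem or the fixed point lemma.

\begin{theorem}\label{flow}
Suppose that $T$ extends $I\Sigma_1$. There are $\Sigma^0_1$ formulas $\Prv^q$, one for each rational $q>0$, such that for all sentences $\varphi,\psi$ and all rationals $q,r>0$,\\
(i) if $T\vdash\psi$, then $T\vdash\Prv^q(\psi)$;\\
(ii) $T\vdash\Prv^q(\varphi\rightarrow\psi)\rightarrow\big(\Prv^q(\varphi)\rightarrow\Prv^q(\psi)\big)$;\\
(iii) if $\psi$ is $\Sigma^0_1$, then $T\vdash\psi\rightarrow\Prv^q(\psi)$;\\
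(iv) $T\vdash\Prv^1(\psi)\leftrightarrow\Prv(\psi)$;\\
(v) $T\vdash\Prv^q(\Prv^r(\psi))\leftrightarrow\Prv^{q+r}(\psi)$.
\end{theorem}

Put $\Con^q(\varphi):=\neg\Prv^q(\neg\varphi)$. The finite stages of Turing's progression then become the integer points of a dense progression.

\begin{corollary}\label{progression}
Suppose that $T$ extends $I\Sigma_1$. The functions $\Con^q$ are monotonic, preserve $\leq_{\Con}$, and satisfy
$$[\Con^1(\varphi)]=[\Con(\varphi)],\qquad[\Con^q(\Con^r(\varphi))]=[\Con^{q+r}(\varphi)].$$
If $T$ is $\Sigma^0_1$ sound, then the theories $T_q:=T+\Con^q(\top)$ increase strictly in consistency strength, with $T_1\equiv T+\Con(T)$ and $T_{q+1}\equiv T_q+\Con(T_q)$.
\end{corollary}

The closest earlier results are two square roots, each for one particular theory. Visser \cite{visser-int} showed that, for $\EA$, cut-free provability is a square root of ordinary provability. Henk and Pakhomov \cite{HP} constructed a square root of provability for $\PA$, building on the slow consistency of Friedman, Rathjen, and Weiermann \cite{FRW}. They, and independently Freund \cite{freund}, also showed that other versions of slow consistency reach $\Con(\PA)$ after $\omega$ or $\varepsilon_0$ iterations. Those arguments rely on cut elimination or on the ordinal analysis of $\PA$. Theorem \ref{flow} gives a coherent system of roots of all orders, and it requires no proof-theoretic analysis of $T$.

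We stress two limitations. Our proof of Theorem \ref{flow} needs $I\Sigma_1$, whereas the other theorems hold over $\EA$. Also, our results do not say why natural theories are well-ordered. They show that the reason cannot be merely that natural theories relativize to recursive operations preserving consistency strength.

\section{The $\Pi^0_n$ sentences are monotonically dense}

In this section we prove Theorem \ref{universal} and draw its consequences. Fix $n\geq1$. We regard finite conjunctions and disjunctions of $\Pi^0_n$ sentences as $\Pi^0_n$ sentences, by putting them in prenex form.

We use only one fact about arithmetic. Let $\True_{\Pi^0_n}$ be the usual $\Pi^0_n$ partial truth predicate. If the computation $\{e\}(k)$ converges to a $\Pi^0_n$ sentence $\chi$, then $\EA$ proves that $\chi$ is equivalent to the $\Pi^0_n$ sentence
\begin{equation}
\label{eq:name}\tag{$\dagger$}
\forall y\,\big(\{e\}(k)=y\rightarrow\True_{\Pi^0_n}(y)\big).
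\end{equation}
So we can name a sentence before we have computed it. This property, \emph{precompleteness}, was observed by Visser \cite{visser-num} and applied to density functions in \cite{SV}.

The idea of the proof is as follows. We build a sequence of approximations to the desired family, each defined in terms of the \emph{next} one. The $s$th approximation corrects its successor so as to meet the monotonicity constraints known at stage $s$. If $s$ proves an unwanted implication, the $s$th approximation also pushes the two sentences involved to opposite ends of their interval. We then show that, up to provable equivalence, none of these corrections changes anything.

\begin{proof}[Proof of Theorem \ref{universal}]
Add a new least element and a new greatest element to $P$. The strictness assertions in (ii), for the original elements of $P$, will then follow from the remaining assertions for the enlarged order. So we may ignore them.

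Let $I$ be the set of triples $u=(\varphi,\psi,i)$, where $\varphi$ and $\psi$ are $\Pi^0_n$ sentences and $i\in P$. Write $a_u:=\varphi\wedge\psi$, $b_u:=\varphi\vee\psi$, and $i_u:=i$. Define
$$u\preceq v\quad\textrm{if and only if}\quad a_u\vdash a_v,\quad b_u\vdash b_v,\quad\textrm{and}\quad i_u\leq_Pi_v.$$
This is a recursively enumerable preorder. Write it as the union of an increasing sequence of preorders $\preceq_s$ on $I$, where $\preceq_s$ consists of the identity relation and a finite list of further pairs computed from $s$.

An \emph{assignment} is a function from $I$ to the $\Pi^0_n$ sentences. For assignments $X$ and $Y$, write $X\equiv Y$ if $[X(u)]=[Y(u)]$ for all $u$. Call $X$ \emph{$s$-admissible} if $a_u\vdash X(u)\vdash b_u$ for all $u$, and $X(u)\vdash X(v)$ whenever $u\preceq_sv$. For any assignment $Y$, define an assignment $\rho_sY$ by
$$(\rho_sY)(v):=\bigvee_{w\preceq_sv}\big(a_w\vee(b_w\wedge Y(w))\big).$$

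\begin{claim}\label{retraction}
$\rho_sY$ is $s$-admissible. If $Y$ is $s$-admissible, then $\rho_sY\equiv Y$.
\end{claim}

The disjunct for $w=v$ follows from $a_v$, and the disjunct for any $w$ implies $b_w$ and hence $b_v$. If $u\preceq_sv$, then every disjunct of $(\rho_sY)(u)$ is a disjunct of $(\rho_sY)(v)$. This proves the first assertion. If $Y$ is $s$-admissible, then the disjunct for $w$ is equivalent to $Y(w)$, which implies $Y(v)$. This proves the second.

A \emph{requirement} is a pair $(u,v)$ of the form $u=(\varphi,\psi,i)$, $v=(\varphi,\psi,j)$, where $i\not\leq_Pj$. For such a pair we have $u\not\preceq_sv$, so we may define
$$Y^{s,u,v}(w):=\begin{cases} b_u&\textrm{if $w=u$,}\\ Y(w)\wedge a_u&\textrm{if $w\preceq_sv$,}\\ Y(w)&\textrm{otherwise.}\end{cases}$$

\begin{claim}\label{action}
Let $Z:=\rho_s(Y^{s,u,v})$. Then $b_u\vdash Z(u)$ and $Z(v)\vdash a_u$. If $Y$ is $s$-admissible and $b_u\vdash a_u$, then $Z\equiv Y$.
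\end{claim}

One disjunct of $Z(u)$ is equivalent to $b_u$. Each disjunct of $Z(v)$ implies $a_w\vee a_u$ for some $w\preceq_sv$, and $a_w\vdash a_v=a_u$. Now suppose that $Y$ is $s$-admissible and $b_u\vdash a_u$. Then $[Y(u)]=[b_u]$. For $w\preceq_sv$ we have $Y(w)\vdash b_w\vdash b_v=b_u\vdash a_u$. So $Y^{s,u,v}\equiv Y$, and Claim \ref{retraction} gives $Z\equiv Y$.

For an index $e$, let $X^e_s(u)$ be the sentence \eqref{eq:name} with $k=\langle s,u\rangle$. Say that $s$ \emph{acts for} a requirement $(u,v)$ if $s$ codes a $T$-proof of $X^e_0(u)\rightarrow X^e_0(v)$. Given $e$ and $s$, we can decide whether $s$ acts, and if it does we can read off the unique requirement for which it acts. By the recursion theorem, fix $e$ such that for all $s$ and all $w\in I$,
$$\{e\}(\langle s,w\rangle)=\begin{cases}\big(\rho_s((X^e_{s+1})^{s,u,v})\big)(w)&\textrm{if $s$ acts for $(u,v)$,}\\ \big(\rho_sX^e_{s+1}\big)(w)&\textrm{if $s$ does not act.}\end{cases}$$
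The right-hand side only writes down sentences that mention $e$. It never runs $\{e\}$, so all of these computations converge. Dropping the superscript $e$, we obtain
$$X_s\equiv\rho_s(X_{s+1}^{s,u,v})\quad\textrm{if $s$ acts for $(u,v)$,}\qquad X_s\equiv\rho_sX_{s+1}\quad\textrm{otherwise.}$$
By Claim \ref{retraction}, each $X_s$ is $s$-admissible. Hence $X_{s+1}$ is also $s$-admissible.

\begin{claim}\label{constant}
For every $s$ we have $X_s\equiv X_0$, and if $s$ acts for $(u,v)$ then $b_u\vdash a_u$.
\end{claim}

We argue by induction. Assume that $X_s\equiv X_0$. If $s$ does not act, then $X_s\equiv X_{s+1}$ by Claim \ref{retraction}. If $s$ acts for $(u,v)$, we reason as follows.
\begin{align*}
b_u&\vdash X_s(u)&&\textrm{by Claim \ref{action},}\\
&\vdash X_s(v)&&\textrm{since $X_s\equiv X_0$ and $s$ proves $X_0(u)\rightarrow X_0(v)$,}\\
&\vdash a_u&&\textrm{by Claim \ref{action}.}
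\end{align*}
The last part of Claim \ref{action} now gives $X_s\equiv X_{s+1}$. This completes the induction.

Put $g_i(\varphi,\psi):=X_0(\varphi,\psi,i)$. By Claim \ref{constant}, $X_0$ is $s$-admissible for every $s$. This gives monotonicity and (i). Suppose that $i\not\leq_Pj$ and $g_i(\varphi,\psi)\vdash g_j(\varphi,\psi)$. Then some $s$ acts for the corresponding requirement. So $\varphi\vee\psi\vdash\varphi\wedge\psi$, that is, $[\varphi]=[\psi]$. This gives (ii).
\end{proof}

Theorem \ref{density} is the case in which $P$ has one element.

\begin{proof}[Proof of Corollary \ref{filters}]
Let $P$ be a recursive partial order into which every countable partial order embeds, such as the Fra\"iss\'e limit of the finite partial orders. The functions
$$k_i(\varphi):=g_i(f(\varphi),h(\varphi))$$
are monotonic. The set $A:=\{\varphi:h(\varphi)\vdash f(\varphi)\}$ belongs to $\mathcal F$, and $h(\varphi)\vdash k_i(\varphi)\vdash f(\varphi)$ for $\varphi\in A$. Since $h\not\leq_{\mathcal F}f$, every member of $\mathcal F$ contains some $\varphi\in A$ with $[f(\varphi)]\neq[h(\varphi)]$. By Theorem \ref{universal}, it follows that $f<_{\mathcal F}k_i<_{\mathcal F}h$, and that $k_j\leq_{\mathcal F}k_i$ if and only if $i\leq_Pj$. Finally, every countable partial order embeds into the reverse of $P$.
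\end{proof}

\begin{corollary}\label{theories}
There is a recursive operation $U*V$ on theories that preserves $\leq_{\Con}$ in both coordinates, such that $U<_{\Con}V$ implies $U<_{\Con}U*V<_{\Con}V$. Moreover, Corollary \ref{filters} holds for recursive $\leq_{\Con}$-preserving operations on theories, compared by $\leq_{\Con}$ modulo any filter of sets of theories.
\end{corollary}

\begin{proof}
Take $n=1$. The sentence $g_i(\Con(U),\Con(V))$ implies $\Con(U)\vee\Con(V)$, and hence $\Con(\top)$. By \eqref{eq:fgh} we can compute a theory $U*_iV$ whose consistency statement is equivalent to it. Any one of the operations $*_i$ satisfies the first assertion. For the second, repeat the previous proof with $k_i(U):=f(U)*_ih(U)$.
\end{proof}

\begin{remark}
It matters that the $\Pi^0_n$ sentences are not closed under negation. No Boolean algebra with more than two elements has an order-preserving density function $g$, recursive or not. For if $c=g(0,1)$, then $\neg c<1$, and yet $g(\neg c,1)\geq c\vee\neg c=1$.
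\end{remark}

\section{$\Con$ is inevitable only for functions that lower complexity}

In this section we compare Theorem \ref{density} with the results of \cite{MW,walsh-note}. Those results are proved by applying a function $f$ to a sentence that describes the behavior of $f$. Such a sentence is one quantifier more complex than the values of $f$. Theorem \ref{threshold} says that this extra quantifier is necessary.

\begin{proof}[Proof of Theorem \ref{threshold}]
Suppose that $n\leq m$. With $g$ as in Theorem \ref{density}, put
$$f(\varphi):=g(\varphi\wedge\Con(\varphi),\varphi).$$
This function is monotonic. By the second incompleteness theorem, $\varphi\wedge\Con(\varphi)$ strictly implies $\varphi$ whenever $\varphi$ is consistent with $T$. So (i) holds.

Suppose that $m<n$, and let $f$ be a monotonic function from $\Pi^0_n$ sentences to $\Pi^0_m$ sentences. If $f(\bot)$ is true, put $\varphi:=f(\bot)$. Then $\varphi\vdash f(\varphi)$ by monotonicity, so $f$ does not witness (i).

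If $f(\bot)$ is false, then by monotonicity and soundness $f(\zeta)$ is false for every refutable $\zeta$. So the sentence
$$\chi:=\forall\zeta\in\Pi^0_n\,\forall\eta\,\big((\neg\Con(\zeta)\wedge f(\zeta)=\eta)\rightarrow\neg\True_{\Pi^0_m}(\eta)\big)$$
is true. It is $\Pi^0_{m+1}$ and hence $\Pi^0_n$. Instantiating $\zeta$ with $\chi$ gives $\chi\wedge f(\chi)\vdash\Con(\chi)$. Again $f$ does not witness (i).
\end{proof}

\section{Iterating $\Con$ along the rationals}

From now on $T$ extends $I\Sigma_1$. In this section we define the predicates $\Prv^q$.

The classical way to iterate a real function $F$ a fractional number of times is to solve Abel's equation $\tau(F(x))=\tau(x)+1$, and then to translate by $q$ in the coordinate $\tau$; see \cite{kneser}. We adapt this idea. A proof of a $\Sigma^0_1$ sentence is a prediction that a witness will appear. We assign a rational time $\tau(x)$ to each number $x$, in such a way that proofs in $T$ look exactly one unit of time ahead. The predicate $\Prv^q$ will look $q$ units ahead.

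There are two difficulties. First, $T$ cannot prove that time is unbounded, so in a model of $T$ the time that remains may be infinitesimal. Second, combining two predictions takes some computation, and the time spent on it must not accumulate. We meet both by making the clock slow down so quickly that such a computation, if carried out in the future, takes less time than remains at present.

We first fix some conventions. We write $\Box$ for provability in $\EA$. Free variables under $\Box$ or $\Prv$ stand for their numerals, and rationals are coded as usual. The code of an expression bounds the codes of its parts and the values of the numerals in it. A $\Sigma^0_1$ formula is taken to have the form $\exists v\,\delta$ with $\delta$ elementary. We use provable $\Sigma^0_1$ completeness freely. We also use the fact that $I\Sigma_1$ proves $\Sigma^0_1$ collection and uniform $\Sigma^0_1$ reflection for $\EA$; see \cite{HajekPudlak,beklemishev}.

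Write the $\Sigma^0_1$ truth predicate as $\exists y\,W(\sigma,y)$. Here $W(\sigma,y)$ is an elementary formula saying that $\sigma$ is a $\Sigma^0_1$ sentence, and that $y$ bounds $\sigma$, a witness for $\sigma$, and a computation checking that witness. The following standard facts are provable in $\EA$.
\begin{itemize}
\item[(W1)] $W(\sigma,y)$ implies $\sigma\leq y$, and it implies $W(\sigma,y')$ for all $y'\geq y$.
\item[(W2)] For each fixed elementary $\delta$: if $W(\exists v\,\delta(\overline u,v),y)$, then $\exists v\leq y\,\delta(u,v)$.
\item[(W3)] For every $\Sigma^0_1$ formula $\sigma(u)$, $\EA$ proves $\forall u\,\big(\sigma(u)\leftrightarrow\exists y\,W(\sigma(\overline u),y)\big)$.
\end{itemize}
When we speak of tautological consequence, the propositional atoms are the sentences that are atomic or begin with a quantifier. In particular, every $\Sigma^0_1$ sentence is an atom.

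\begin{definition}
$\Taut(\psi,k,x)$ says that $\psi$ is a tautological consequence of the sentences that have a $T$-proof with code at most $k$, together with the sentences $\sigma$ such that $W(\sigma,x)$.

$R(k,x,y)$ is the conjunction of the following two statements.
\begin{itemize}
\item[(R1)] If a sentence $\forall u\,\sigma(u)$ with $\sigma\in\Sigma^0_1$ has a $T$-proof with code at most $k$, then $W(\sigma(\overline m),y)$ for all $m\leq x$.
\item[(R2)] If $\sigma\leq x$ is a $\Sigma^0_1$ sentence and $\Taut(\sigma,k,x)$, then $W(\sigma,y)$.
\end{itemize}
\end{definition}

Both relations are elementary. $\Taut$ is preserved when $k$ or $x$ increases. $R$ is preserved when $k$ or $x$ decreases and when $y$ increases.

\begin{lemma}\label{small}
$I\Sigma_1$ proves that for every $k$ and every sentence $\psi$,\\
(i) $T\vdash\exists x\,\Taut(\psi,k,x)\rightarrow\psi$, and\\
(ii) $T\vdash\forall x\,\exists y\,R(k,x,y)$.
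\end{lemma}

\begin{proof}
We describe the required $T$-proofs, which are primitive recursive in $k$ and $\psi$. List the sentences $\theta_1,\dots,\theta_l$ that have $T$-proofs with code at most $k$. Then $T$ proves each $\theta_i$, and by $\Sigma^0_1$ completeness it proves that the list is complete. Let $\alpha_1,\dots,\alpha_j$ be the atoms of $\theta_1,\dots,\theta_l,\psi$.

\textbf{Reason in $T$}, and fix $x$. Distinguishing $2^j$ cases, we obtain the sequence of truth values of $\alpha_1,\dots,\alpha_j$. Extend it to a valuation by making any other atom $\sigma$ true just in case $W(\sigma,x)$. This valuation satisfies each $\theta_i$. By (W3), it satisfies every $\sigma$ with $W(\sigma,x)$. So it satisfies every $\chi$ with $\Taut(\chi,k,x)$. Since it gives $\psi$ its actual truth value, (i) follows.

For (ii), use (W3) to choose $y\geq x$ such that $W(\alpha_i,y)$ for each $\alpha_i$ that is a true $\Sigma^0_1$ sentence. Then $W(\sigma,y)$ holds for every $\Sigma^0_1$ sentence $\sigma$ that the valuation satisfies. This gives (R2). For each $\theta_i$ of the form $\forall u\,\sigma(u)$ with $\sigma\in\Sigma^0_1$, (W3) and $\Sigma^0_1$ collection let us enlarge $y$ so that $W(\sigma(\overline m),y)$ for all $m\leq x$. This gives (R1).
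\end{proof}

We can now define the clock. Each number $x$ sets a task, namely to reach a $y$ with $R(d(x),x,y)$, and a deadline $\tau(x)+1/e(x)$. The clock never reaches a deadline whose task is unfinished.

\begin{definition}\label{clock}
Put $\tau(0):=0$. Once $\tau(0),\dots,\tau(x)$ are defined, put
\begin{align*}
d(x)&:=1+\#\{z<x:\tau(z)+1\leq\tau(x)\},\\
e(x)&:=1+\#\{z<x:\tau(z)+1/d(x)\leq\tau(x)\}.
\end{align*}
Say that $x$ is \emph{pending at} $y$ if either $x=y$, or else $x<y$ and $\neg R(d(x),x,y)$. Put
$$\tau(y+1):=\frac12\Big(\tau(y)+\min\Big\{\tau(x)+\frac1{e(x)}:\textrm{$x$ is pending at $y$}\Big\}\Big).$$
For rational $a$, let $\Time(a)$ be the $\Sigma^0_1$ formula $\exists y\,(\tau(y)\geq a)$.
\end{definition}

Note that $1\leq d(x)\leq e(x)\leq x+1$. It follows that $0\leq\tau(y)\leq y$ and that the denominator of $\tau(y)$ divides $2^y\,y!$. So $\tau$, $d$, and $e$ are defined by bounded recursion. They are elementary functions, and $\EA$ proves their defining equations.

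\begin{lemma}\label{basic}
$\EA$ proves the following.\\
(i) $\tau(x)<\tau(x+1)\leq\tau(x)+1/(2e(x))$, and $d(x)\leq d(x+1)$.\\
(ii) If $\tau(y)\geq\tau(x)+1/e(x)$, then $R(d(x),x,y)$.\\
(iii) $d(x)\geq z+2$ if and only if $\tau(z)+1\leq\tau(x)$.\\
(iv) $e(x)\geq z+2$ if and only if $\tau(z)+1/d(x)\leq\tau(x)$.
\end{lemma}

\begin{proof}
We show by elementary induction on $y$ that $\tau(y)<\tau(x)+1/e(x)$ for every $x$ pending at $y$. This is trivial for $x=y$. If it holds at $y$, then $\tau(y+1)$ lies strictly between $\tau(y)$ and the minimum in Definition \ref{clock}. Every $x\leq y$ that is pending at $y+1$ was pending at $y$, so it holds at $y+1$.

Thus $\tau$ is strictly increasing, and (ii) follows. The upper bound in (i) holds because $x$ is pending at $x$. Since $\tau$ is increasing, the sets counted in the definitions of $d$ and $e$ are initial segments. This gives (iii), (iv), and the monotonicity of $d$.
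\end{proof}

\begin{definition}\label{predicates}
Let $\triangle\psi$ be the formula $\exists x\,\Taut(\psi,d(x),x)$. Let $F(\psi,c,x)$ say that, for some rational $c'\leq c$, the sentence $\Time(c')\rightarrow\triangle\psi$ has an $\EA$-proof with code at most $x$. For rational $q>0$, put
$$\Prv^q(\psi):=\exists x\,F(\psi,\tau(x)+q,x).$$
\end{definition}

The relation $F$ is elementary, and it is preserved when $c$ or $x$ increases. So $\Prv^q$ is $\Sigma^0_1$, and $\EA$ proves
\begin{equation}
\label{eq:star}\tag{$\star$}
\Prv^q(\psi)\leftrightarrow\exists a\,\big(\Time(a)\wedge\Box(\Time(a+q)\rightarrow\triangle\psi)\big).
\end{equation}

\begin{remark}
The auxiliary predicate $\triangle$ is a slow provability predicate. It is modelled on those that Visser \cite{visser-abs} constructs for general theories. Closing a stock of theorems under tautological consequence is a familiar way to secure modus ponens; see, e.g., \cite{kurahashi}. The new ingredient is the clock.
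\end{remark}

\begin{definition}
$\Room(a,\varepsilon)$ says that for every rational $c\geq a$ with $\Time(c+\varepsilon)$, there are $x<y$ such that $c\leq\tau(x)$, $\tau(y)\leq c+\varepsilon$, and $R(d(x),x,y)$.
\end{definition}

The next lemma says that, where there is room, a prediction is fulfilled within time $\varepsilon$ of falling due.

\begin{lemma}\label{step}
There is a natural number $k_0$ for which $\EA$ proves the following. Suppose that $\Room(a,\varepsilon)$, $c\geq a$, $\Time(c+\varepsilon)$, $\tau(w)\leq c$, and $d(w)\geq k_0$. Then there is a $y\geq w$ with $\tau(y)\leq c+\varepsilon$ such that\\
(i) for every $\psi$, if $F(\psi,c,w)$ then $\Taut(\psi,d(y),y)$, and\\
(ii) for every $\Sigma^0_1$ sentence $\sigma\leq w$, if $\Taut(\sigma,d(w),w)$ then $W(\sigma,y)$.
\end{lemma}

\begin{proof}
Consider the elementary formula
$$S(x,y):=\forall\psi\leq x\,\big(F(\psi,\tau(x),x)\rightarrow\Taut(\psi,d(y),y)\big),$$
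which is preserved when $y$ increases. We check that $T\vdash\forall x\,\exists y\,S(x,y)$. If $F(\psi,\tau(x),x)$, then $\EA$ derives $\triangle\psi$ from a true $\Sigma^0_1$ sentence $\Time(c')$. So $\Box\triangle\psi$, and $\triangle\psi$ follows by $\Sigma^0_1$ reflection for $\EA$. By $\Sigma^0_1$ collection, a single $y$ works for all $\psi\leq x$. Let $k_0$ code a $T$-proof of $\forall x\,\exists y\,S(x,y)$.

\textbf{Reason in $\EA$.} Apply $\Room(a,\varepsilon)$ to $c$ to obtain $x<y$. Since $\tau(w)\leq c\leq\tau(x)$, we have $w\leq x$, and so $d(x)\geq d(w)\geq k_0$. From $R(d(x),x,y)$ we get $S(x,y)$, by (R1) and (W2). If $F(\psi,c,w)$, then $\psi\leq x$ and $F(\psi,\tau(x),x)$, so (i) follows. Part (ii) follows from (R2).
\end{proof}

\section{Provability is infinitely divisible}

In this section we prove Theorem \ref{flow}. We need two more properties of the clock. The first says that $T$ can see one unit of time ahead.

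\begin{lemma}\label{advance}
$I\Sigma_1\vdash\forall z\,\Prv\big(\Time(\tau(z)+1)\big)$.
\end{lemma}

The second says that the time remaining at present is enough for three computations in the future.

\begin{lemma}\label{room}
For each rational $q>0$, $T$ proves the following. For every $w$ there are rationals $b\geq\tau(w)$ and $\varepsilon>0$ such that $\Time(b+3\varepsilon)$ and $\Box\Room(b+q,\varepsilon)$.
\end{lemma}

We postpone the proofs of these lemmas to the end of the section. Since $I\Sigma_1$ is sound, Lemma \ref{advance} shows that $T\vdash\Time(\tau(k)+1)$ for each natural number $k$. By Lemma \ref{basic}(iii), it follows that
\begin{equation}
\label{eq:sharp}\tag{$\sharp$}
T\vdash\exists x\,(d(x)\geq k)\quad\textrm{for each natural number $k$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{flow}]
We begin with the derivability conditions.

\begin{claim}
Conditions (i), (ii), and (iii) hold.
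\end{claim}

The formula $\triangle\psi$ is $\Sigma^0_1$. So $\EA$ proves that it implies $\Box\triangle\psi$, and hence $\Prv^q(\psi)$ by \eqref{eq:star}. If $T\vdash\psi$, then $T\vdash\triangle\psi$ by \eqref{eq:sharp}. This gives (i). If $\psi$ is $\Sigma^0_1$, then $\EA\vdash\psi\rightarrow\triangle\psi$ by (W3). This gives (iii). Since $d$ is non-decreasing, $\EA$ proves that $\triangle$ is closed under modus ponens. Condition (ii) follows by taking the larger of the two values of $a$ in \eqref{eq:star}.

\begin{claim}
$T\vdash\Prv(\psi)\rightarrow\Prv^1(\psi)$.
\end{claim}

\textbf{Reason in $T$.} Let $p$ code a $T$-proof of $\psi$. By Lemma \ref{basic}(iii), $\EA$ proves that if $\tau(x)\geq\tau(p)+1$ then $d(x)\geq p$, and so $\Taut(\psi,d(x),x)$. Thus $a=\tau(p)$ is a witness in \eqref{eq:star}.

\begin{claim}
$T\vdash\Prv^1(\psi)\rightarrow\Prv(\psi)$.
\end{claim}

\textbf{Reason in $T$.} Suppose that $F(\psi,\tau(w)+1,w)$. By \eqref{eq:sharp} we may increase $w$ so that $d(w)\geq k_0$. Take $b$ and $\varepsilon$ from Lemma \ref{room} with $q=1$, and choose $z$ with $\tau(z)\geq b+3\varepsilon$. Then $F(\psi,b+1,w)$. By $\Sigma^0_1$ completeness, these elementary facts about $w$, $b$, $\varepsilon$, and $z$ are provable in $\EA$. So is $\Room(b+1,\varepsilon)$.

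The following argument can therefore be carried out under $\Box$. Assume $\Time(\tau(z)+1)$. Lemma \ref{step}(i), with $c=b+1$, gives a $y$ such that
$$\Taut(\psi,d(y),y)\quad\textrm{and}\quad\tau(y)\leq b+1+\varepsilon<\tau(z)+1.$$
By Lemma \ref{basic}(iii), $d(y)\leq z+1$.

We have shown that
$$\Box\big(\Time(\tau(z)+1)\rightarrow\exists y\,\Taut(\psi,z+1,y)\big).$$
By Lemma \ref{advance}, $T$ proves the antecedent. By Lemma \ref{small}(i), $T$ proves that the consequent implies $\psi$. Hence $\Prv(\psi)$. This completes the proof of (iv).

\begin{claim}
$T\vdash\Prv^{q+r}(\psi)\rightarrow\Prv^q(\Prv^r(\psi))$.
\end{claim}

\textbf{Reason in $T$.} Take $a$ with $\Time(a)$ and $\Box(\Time(a+q+r)\rightarrow\triangle\psi)$. We obtain in turn
\begin{align*}
&\Box\Box\big(\Time(a+q+r)\rightarrow\triangle\psi\big)&&\textrm{by $\Sigma^0_1$ completeness,}\\
&\Box\big(\Time(a+q)\rightarrow\Prv^r(\psi)\big)&&\textrm{by \eqref{eq:star} under $\Box$,}\\
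&\Box\big(\Time(a+q)\rightarrow\triangle\Prv^r(\psi)\big)&&\textrm{by (W3).}
\end{align*}
So $\Prv^q(\Prv^r(\psi))$ by \eqref{eq:star}.

\begin{claim}
$T\vdash\Prv^q(\Prv^r(\psi))\rightarrow\Prv^{q+r}(\psi)$.
\end{claim}

Let $\chi$ be the $\Sigma^0_1$ sentence $\Prv^r(\psi)$. \textbf{Reason in $T$.} Suppose that $F(\chi,\tau(w)+q,w)$. Then $\chi\leq w$, and by \eqref{eq:sharp} we may assume that $d(w)\geq k_0$. Take $b$ and $\varepsilon$ from Lemma \ref{room}. Then $F(\chi,b+q,w)$. As before, these elementary facts and $\Room(b+q,\varepsilon)$ are available under $\Box$.

Working under $\Box$, assume $\Time(b+q+r+3\varepsilon)$. We apply Lemma \ref{step} three times, always with $a=b+q$.
\begin{enumerate}
\item Part (i), applied to $w$ and $c=b+q$, gives $y_1\geq w$ with
$$\tau(y_1)\leq b+q+\varepsilon\quad\textrm{and}\quad\Taut(\chi,d(y_1),y_1).$$
\item Part (ii), applied to $y_1$ and $c=b+q+\varepsilon$, gives $y_2\geq y_1$ with
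$$\tau(y_2)\leq b+q+2\varepsilon\quad\textrm{and}\quad W(\chi,y_2).$$
By (W2), some $v\leq y_2$ satisfies $F(\psi,\tau(v)+r,v)$. It follows that $F(\psi,b+q+r+2\varepsilon,y_2)$.
\item Part (i), applied to $y_2$ and $c=b+q+r+2\varepsilon$, gives $y_3$ with $\Taut(\psi,d(y_3),y_3)$. Hence $\triangle\psi$.
\end{enumerate}

We have shown that $\Box(\Time(b+3\varepsilon+q+r)\rightarrow\triangle\psi)$. Since $\Time(b+3\varepsilon)$ holds, \eqref{eq:star} gives $\Prv^{q+r}(\psi)$. This completes the proof of (v).
\end{proof}

\begin{proof}[Proof of Corollary \ref{progression}]
Monotonicity follows from conditions (i) and (ii) of Theorem \ref{flow}, and the two equations then follow from (iv) and (v). In particular, $\Con^q$ commutes with $\Con$. So $\Con(\varphi)\vdash\Con(\psi)$ implies $\Con(\Con^q(\varphi))\vdash\Con(\Con^q(\psi))$, which says that $\Con^q$ preserves $\leq_{\Con}$.

By (iii), $\Con^s(\pi)\vdash\pi$ for every $\Pi^0_1$ sentence $\pi$ and every $s>0$. Hence $\Con^{q+s}(\top)\vdash\Con^q(\top)$. Since $\Con(T_q)$ is equivalent to $\Con^{q+1}(\top)$, we get $T_{q+1}\equiv T_q+\Con(T_q)$.

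Now let $T$ be $\Sigma^0_1$ sound. It remains to see that $\Con^q(\top)\nvdash\Con^{q+s}(\top)$ for all $q,s>0$. Otherwise
$$T\vdash\Prv^s(\neg\Con^q(\top))\rightarrow\neg\Con^q(\top).$$
L\"ob's theorem holds for $\Prv^s$ by (i)--(iii), so $T$ refutes $\Con^q(\top)$. Then $T$ refutes $\Con^k(\top)$ for any integer $k\geq q$. This is an ordinary iterated consistency statement, so we have contradicted $\Sigma^0_1$ soundness.
\end{proof}

\begin{remark}
In \cite{MW} the iterates are defined by $\Con^{k+1}(\varphi):=\Con(\varphi\wedge\Con^k(\varphi))$. For $\Pi^0_1$ sentences $\varphi$ and positive integers $k$, this agrees with our notation.

The functions $\varphi\mapsto\varphi\wedge\Con^q(\varphi)$ with $q<1$ are defined on all sentences, and it is easy to see why they do not contradict \cite{MW,walsh-note}. If $\varphi$ implies the $\Pi^0_2$ sentence $\forall a\,\Time(a)$, then $\varphi$ proves that $\triangle$ coincides with $\Prv$. In that case $[\varphi\wedge\Con^q(\varphi)]=[\varphi\wedge\Con(\varphi)]$. As in Theorem \ref{threshold}, the collapse is caused by an input that is more complex than the output.
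\end{remark}

We now supply the two postponed proofs.

\subsection{Proof of Lemma \ref{advance}}

By Lemma \ref{small}(ii), it suffices to show that $T$ proves the single sentence
$$\forall z\,\big(\forall x\,\exists y\,R(z+1,x,y)\rightarrow\Time(\tau(z)+1)\big).$$

\begin{proof}
\textbf{Reason in $I\Sigma_1$.} Put $k:=z+1$ and assume $\forall x\,\exists y\,R(k,x,y)$. Suppose for a contradiction that $\tau(x)<\tau(z)+1$ for all $x$. By Lemma \ref{basic}(iii), $d(x)\leq k$ for all $x$.

\begin{claim}
$\Time(\tau(w)+1/k)$ holds for every $w$.
\end{claim}

Suppose that this fails for $w$. Then $\tau(x)<\tau(w)+1/d(x)$ for all $x$. By Lemma \ref{basic}(iv), $e(x)\leq w+1$ for all $x$. Given $x$, choose $y>x$ with $R(k,x,y)$. Then $R(d(x'),x',y)$ for all $x'\leq x$, so every number pending at $y$ exceeds $x$. By Definition \ref{clock},
$$\tau(y+1)\geq\frac12\Big(\tau(y)+\tau(x)+\frac1{w+1}\Big)\geq\tau(x)+\frac1{2w+2}.$$
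Since $x$ was arbitrary, $\Sigma^0_1$ induction on $j$ gives $\Time(j/(2w+2))$ for all $j$. This contradicts the boundedness of $\tau$, and the claim follows.

By the claim and another $\Sigma^0_1$ induction, $\Time(j/k)$ holds for all $j$. This again contradicts the boundedness of $\tau$.
\end{proof}

\subsection{Proof of Lemma \ref{room}}

Fix $q>0$ and a natural number $k\geq12/q$. We first find an elementary condition that guarantees room, and then show in $T$ that the condition can be met.

\begin{proof}
We begin in $\EA$.

\begin{claim}\label{condition}
$\EA$ proves that if $d(z)\geq k$, $M\geq1$, and $\tau(M)\leq\tau(z)+q/2$, then $\Room(\tau(z)+q,2/M)$.
\end{claim}

Consider any $u$ with $\tau(u+1)\geq\tau(z)+q$. Then $u\geq z$, so $e(u)\geq d(u)\geq k$. By Lemma \ref{basic}(i),
$$\tau(u)-\frac1{d(u)}\geq\tau(z)+q-\frac1{2k}-\frac1k\geq\tau(z)+\frac q2\geq\tau(M).$$
So $e(u)\geq M$ by Lemma \ref{basic}(iv), and hence $\tau(u+1)-\tau(u)\leq1/(2M)$.

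Now let $c\geq\tau(z)+q$ and assume $\Time(c+2/M)$. Let $x$ be least with $\tau(x)\geq c$. Then $x>0$, and the preceding paragraph applies to every $u\geq x-1$. In particular, $\tau(x)\leq c+1/(2M)$. So there is a least $y$ with $\tau(y)\geq\tau(x)+1/M$. It satisfies $y>x$ and
$$\tau(y)\leq\tau(x)+\frac3{2M}\leq c+\frac2M.$$
Since $e(x)\geq M$, Lemma \ref{basic}(ii) gives $R(d(x),x,y)$. This proves the claim.

\textbf{Reason in $T$.} Given $w$, use \eqref{eq:sharp} to choose $z\geq\max(w,k)$ with $d(z)\geq k$. Put $b:=\tau(z)$. We find an $M\geq1$ such that
$$\tau(M)\leq b+q/2\quad\textrm{and}\quad\Time(b+6/M).$$

If $\Time(b+q/2)$ holds, take $M:=k$. Then $\tau(M)\leq b$ because $k\leq z$, and $6/M\leq q/2$ by the choice of $k$.

If $\Time(b+q/2)$ fails, then every $M$ satisfies $\tau(M)\leq b+q/2$. Take $M$ so large that $b+6/M\leq\tau(z+1)$.

In either case put $\varepsilon:=2/M$, so that $\Time(b+3\varepsilon)$. The hypotheses of Claim \ref{condition} are true elementary statements, and so they are provable in $\EA$. Hence $\Box\Room(b+q,\varepsilon)$.
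\end{proof}

We used $I\Sigma_1$ to reflect on $\EA$ and to iterate provably total functions. Neither is possible in $\EA$ itself, although provability in $\EA$ does have a square root \cite{visser-int}.

\begin{question}
Does Theorem \ref{flow} hold for every recursively enumerable extension of $\EA$?
\end{question}

\end{document}
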